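# A Short Proof for the Direct Synthesis of Polyphase Zero-Correlation Zone Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Chen, and Su showed that a polyphase perfect sequence of period $n$ and the DFT matrix of order $K$ yield $K$ polyphase sequences of period $nK$ with a zero-correlation zone (ZCZ). The zone has width $n-1$ if $\gcd(n,K)=1$ and width $n-2$ otherwise. We give one short proof of both cases, for the same sequences and the same alphabet. It uses the orthogonality of the shifts of a perfect sequence and the definitions of gcd and lcm. It needs no Fourier transform, Bézout coefficients, or interleaving formula. The argument applies to any Hadamard matrix, shows that the width $n-2$ cannot be improved within this construction, and also gives the extension to complementary sets.

## I. Introduction

Users of a quasi-synchronous spread spectrum system reach the receiver with small relative delays. Their signature sequences therefore need ideal autocorrelation (AC) and cross-correlation (CC) only near the zero lag. Families with this property are called ZCZ families [2]. For $K$ sequences of period $N$, the zone width $T$ obeys $K(T+1)\le N$ [3]. The design problem is to approach this bound with a small phase-shift keying (PSK) alphabet.

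Some constructions start from complementary sets [2], [4]. Others interleave shifts of a perfect sequence, following an idea of Gong [5]. Matsufuji *et al.* [6] obtained families that attain the bound, and Torii *et al.* [7] came close to it under a divisibility condition. Zeng, Hu, and Liu [8] unified these two methods. Tang and Mow [9] and Hu and Gong [10] developed interleaving further.

Liu, Chen, and Su [1] gave a transform domain construction, a direct synthesis, and a variant of the latter based on complementary sets. The direct synthesis [1, Theorem 2] is the main result considered here. It spreads the rows of a DFT matrix over $K$ chosen positions and then filters them by an upsampled perfect sequence. The appendix of [1] shows that the output is polyphase by solving a linear congruence for each output position, separately for coprime and noncoprime parameters.

In this paper we avoid solving any congruence. We write the $K$ positions by one formula and check two facts: neighboring positions are far apart, and no two positions are congruent modulo $K$. The first fact gives the zone and the second gives the alphabet. The constructions belong to [1], and our contribution is the proof. No result from the literature is assumed in it.

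Section II fixes notation and proves the only lemma needed. Section III verifies the other theorem of [1] and is independent of what follows. Section IV contains the main proof, comparisons with earlier proofs, and an example. Section V treats complementary sets, and Section VI concludes.

## II. Definitions and Fundamental Properties

A sequence of period $N$ is a function on $\mathbb Z_N$. We write $W_N=e^{2\pi\sqrt{-1}/N}$ and $\langle u,v\rangle=\sum_{t\in\mathbb Z_N}u(t)v^*(t)$. A sequence or matrix is *$\mu$-PSK* if all its entries are $\mu$th roots of unity.

**Definition 1.** The periodic CC function is
$$\theta_{uv}(\tau)=\sum_{t\in\mathbb Z_N}u(t)v^*(t-\tau).$$
A sequence $u$ is *perfect* if $\theta_{uu}(\tau)=0$ for all $\tau\not\equiv0 \pmod N$. *Filtering* $u$ by $v$ produces the sequence $u\circ v=\theta_{uv}$.

**Definition 2.** Sequences $C_0,\dots,C_{K-1}$ of period $N$ form an *$(N,K,T)$ ZCZ family* if $\theta_{C_iC_k}(\tau)=0$ whenever $|\tau|\le T$, except when $i=k$ and $\tau=0$.

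**Definition 3.** A *Hadamard matrix* of order $K$ is a $K\times K$ matrix $\mathbf U$ with entries of modulus one and $\mathbf U\mathbf U^H=K\mathbf I$. The DFT matrix $\mathbf F_K=[W_K^{-ij}]$ is a $K$-PSK example.

**Definition 4.** The *$D$-fold upsampling* of a sequence $a$ of period $n$ is the sequence $A$ of period $nD$ with $A(Dx)=a(x)$ and with zeros elsewhere.

The following standard facts say that filtering by $A$ is an expansion in an orthogonal basis.

**Lemma 1.** Let $A$ be the $D$-fold upsampling of a perfect $\mu$-PSK sequence $a$ of period $n$. For $s\in\mathbb Z_{nD}$, put $e_s(t)=A^*(s-t)$. Then:

1. $P\circ A=\sum_sP(s)e_s$ for every $P$ of period $nD$, and $e_s(t-\tau)=e_{s+\tau}(t)$.
2. $e_s(t)$ is a $\mu$th root of unity if $t\equiv s\pmod D$, and is zero otherwise.
3. $\langle e_s,e_{s'}\rangle$ equals $n$ if $s=s'$, and is zero otherwise.

*Proof.* Parts 1 and 2 restate the definitions. In part 3, the supports are disjoint unless $s'=s+Dx$ for some $x$. In that case the inner product is $\sum_{y\in\mathbb Z_n} a(y)a^*(y-x)=\theta_{aa}(x)$. ∎

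## III. Transform Domain Construction

The inverse DFT of a vector $h$ is the sequence $x(t)=\frac1N\sum_{f=0}^{N-1}h(f)W_N^{ft}$. If $x$ and $y$ are the inverse DFTs of $h$ and $g$, then summing over $t$ gives
$$\theta_{xy}(\tau)=\frac1N\sum_{f=0}^{N-1}h(f)g^*(f)W_N^{f\tau}.\tag{1}$$

A Kronecker product of Hadamard matrices is Hadamard, since $(\mathbf V\otimes\mathbf U)(\mathbf V\otimes\mathbf U)^H=\mathbf V\mathbf V^H\otimes\mathbf U\mathbf U^H$. After grouping factors and normalizing moduli, [1, Theorem 1] is therefore the following statement.

**Theorem 1.** Let $\mathbf V$ and $\mathbf U$ be Hadamard matrices of orders $m$ and $K$, and let $N=mK$. Fix $0\le i<m$, and let $X_j$ be the inverse DFT of row $iK+j$ of $\mathbf V\otimes\mathbf U$. Then $X_0,\dots,X_{K-1}$ form an $(N,K,m-1)$ ZCZ family, so that $K(T+1)=N$.

*Proof.* Row $iK+j$ has the entry $v_{i\alpha}u_{j\beta}$ in column $\alpha K+\beta$. Since $|v_{i\alpha}|=1$, the sum (1) factors as
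$$\theta_{X_jX_k}(\tau)=\frac1N\Big(\sum_{\alpha=0}^{m-1}W_m^{\alpha\tau}\Big)\Big(\sum_{\beta=0}^{K-1}u_{j\beta}u_{k\beta}^*W_N^{\beta\tau}\Big).$$
The first factor vanishes for $0<|\tau|<m$. The second vanishes for $\tau=0$ and $j\ne k$. ∎

This is the subperiodicity argument of [1] written as one identity, and we claim no new idea for it.

## IV. Direct Synthesis Method

### A. Preliminaries

Fix positive integers $n$ and $K$, which are called $N'$ and $N_r$ in [1]. Put
$$N=nK,\qquad d=\gcd(n,K),\qquad L_0=\operatorname{lcm}(n,K)=N/d,$$
and
$$T=\begin{cases}n-1,&d=1,\\ n-2,&d>1.\end{cases}$$

**Definition 5** ([1]). The *basic sequence* $B$ is the $0/1$ sequence of period $N$ whose ones, called *marks*, lie at
$$kn\quad\text{and}\quad \ell L_0+(d-\ell)+kn,\qquad 0\le k<L_0/n,\quad 1\le \ell<d.\tag{2}$$

For $d=1$ the second list is empty, and the marks are $0,n,\dots,(K-1)n$. Thus (2) includes both basic sequences of [1, Theorem 2].

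### B. Polyphase ZCZ Sequences

**Theorem 2.** Let $A$ be the $K$-fold upsampling of a perfect $\mu$-PSK sequence of period $n$. Let $\mathbf U=[u_{ij}]$ be a $\nu$-PSK Hadamard matrix of order $K$. Form $P_i$ by writing row $i$ of $\mathbf U$, in order, on the marks of $B$, with zeros elsewhere. Then the sequences
$$C_i=P_i\circ A,\qquad 0\le i<K,$$
are $\operatorname{lcm}(\mu,\nu)$-PSK and form an $(N,K,T)$ ZCZ family.

The choice $\mathbf U=\mathbf F_K$, $\nu=K$ gives [1, Theorem 2]. The hypothesis $2\le\mu\le2n$ made there is not needed.

*Proof.* For $j\in\mathbb Z$, put
$$s_j=jn+r_j,\qquad r_j=\big(-\lfloor jn/L_0\rfloor\big)\bmod d\ \in\{0,\dots,d-1\}.$$
Writing $jn=\ell L_0+kn$ shows that $s_0,\dots,s_{K-1}$ are the marks (2). Also $s_{j+K}=s_j+N$.

*(a) Consecutive marks differ by more than $T$.* When $j$ increases by one, $r_j$ stays fixed, drops by one, or returns from $0$ to $d-1$. If $d=1$, it is always $0$. Hence $s_{j+1}-s_j\ge T+1$.

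*(b) The $K$ marks are distinct modulo $K$.* Suppose that $s_j\equiv s_{j'}\pmod K$ with $0\le j,j'<K$. Reducing modulo $d$ gives $r_j=r_{j'}$. Hence $\lfloor jn/L_0\rfloor=\lfloor j'n/L_0\rfloor$, because both lie in $[0,d)$. Now $s_j-s_{j'}=(j-j')n$ is a common multiple of $n$ and $K$ of absolute value less than $L_0$. So $j=j'$.

By Lemma 1 with $D=K$,
$$C_i=\sum_{j=0}^{K-1}u_{ij}\,e_{s_j}.\tag{3}$$
By (b), each $t$ is congruent modulo $K$ to exactly one mark. So exactly one term of (3) is nonzero at $t$, and that term is a $\nu$th root of unity times a $\mu$th root of unity. This proves the alphabet claim.

Delaying $C_k$ by $\tau$ gives $\sum_ju_{kj}e_{s_j+\tau}$. For $0<|\tau|\le T$, no $s_j+\tau$ is a mark modulo $N$, by (a). The delayed sequence is therefore orthogonal to (3). For $\tau=0$ and $i\ne k$, the inner product is $n\sum_ju_{ij}u_{kj}^*=0$. ∎

### C. Properties and Comparisons

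The same expansion explains why one lag is lost when $d>1$.

**Corollary 1.** Let $d>1$, and replace $B$ in Theorem 2 by any $0/1$ sequence of period $N$ and weight $K$. If the resulting family has ZCZ width $n-1$, then its sequences have zero entries.

*Proof.* Formula (3) holds for the new marks $s_j$. By Lemma 1,
$$\big[\theta_{C_iC_k}(\tau)\big]_{i,k}=n\,\mathbf U\mathbf J_\tau\mathbf U^H,$$
where the $(j,j')$ entry of $\mathbf J_\tau$ is $1$ if $s_j\equiv s_{j'}+\tau\pmod N$, and $0$ otherwise. Since $\mathbf U$ is invertible, width $n-1$ forces $\mathbf J_\tau=0$ for $0<\tau<n$. So all $K$ cyclic gaps between marks are at least $n$. They sum to $nK$, so all equal $n$. The marks then lie in one residue class modulo $d$, and (3) vanishes outside that class. ∎

**Remark 1** (Comparison with [1]). The criterion that each output entry should contain exactly one nonzero product comes from [1]. So does the use of sparse rows whose correlations survive filtering, which [1] justifies through the DFT.

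The saving is in verifying the criterion. The appendix of [1] finds the contributing mark for each output position. It applies Bézout's identity and reduces the coefficients to the required range. For $d>1$, it splits $B$ into $d$ subsequences and repeats the computation. Step (b) replaces all of this: $K$ marks that never collide must fill the $K$ residue classes. Step (a) checks the spacing of the marks, which is left implicit in [1].

**Remark 2** (Comparison with interleaving). By (3), $C_i(s_j+Kx)=u_{ij}\,a^*(-x)$, where $a$ is the perfect sequence. So the $C_i$ are interleaved sequences in the sense of [5]–[8].

The interleaving analysis orders the $K$ components by their residues modulo $K$. It splits a lag into a quotient and a remainder, tracks a carry, and studies differences of the component shifts [8, Proposition 1]. In [8] this is done separately for several families of shifts. Ordering the components by the positions $s_j$ removes the carry and leaves only the gaps between neighbors to be checked. Table I summarizes the differences.

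**Table I. Proofs of ZCZ width $n-1$ or $n-2$**

| | Zeng *et al.* [8] | Liu *et al.* [1] | Theorem 2 |
|---|---|---|---|
| Range of $(n,K)$ | $d=1$; or $K\mid n$; or $K\ge n$ and $\gcd(n,K+1)=1$ | all | all |
| Correlation | formula with carry, then analysis of shifts | DFT and runs of zeros | orthogonal shifts and (a) |
| Alphabet | built into the construction | two Bézout computations | (b) |
| Organization | several theorems | two cases | one argument |

**Remark 3** (Priority). As we recall it, the interleaving construction of Tang and Mow [9] already gives almost optimal families of size $K$ and period $nK$ for every value of $d$. We therefore claim no new parameters. We did not have the texts of [9] and [10] at hand, so our detailed comparison is limited to [1] and [8].

### D. Example

**Example 1.** Take $n=6$ and $K=9$, so that $d=3$ and $L_0=18$.

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
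|---|---|---|---|---|---|---|---|---|---|
| $s_j$ | 0 | 6 | 12 | 20 | 26 | 32 | 37 | 43 | 49 |
| $s_{j+1}-s_j$ | 6 | 6 | 8 | 6 | 6 | 5 | 6 | 6 | 5 |
| $s_j\bmod 9$ | 0 | 6 | 3 | 2 | 8 | 5 | 1 | 7 | 4 |

Every gap exceeds $4$, and every residue occurs once. With the perfect sequence $a(x)=W_{12}^{x^2}$ and $\mathbf U=\mathbf F_9$, we obtain a $36$-PSK $(54,9,4)$ ZCZ family.

## V. Sequences Derived from Complementary Sets

For sequences $u,v$ of length $L$ and $\tau\ge0$, the aperiodic CC function is
$$\psi_{uv}(\tau)=\sum_{m=\tau}^{L-1}u(m)v^*(m-\tau).$$

**Definition 6** ([11]). Length-$L$ sequences $E_{i,j}$, where $0\le i<M$ and $0\le j<K$, form $M$ *mutually orthogonal complementary sets* if $\sum_j\psi_{E_{i,j}E_{k,j}}(\tau)=0$ for all $\tau\ge0$, except when $i=k$ and $\tau=0$.

Facts (a) and (b) also give [1, Corollary 4], which reads as follows.

**Corollary 2.** Let the $E_{i,j}$ be $\nu$-PSK sequences as in Definition 6. Form $G_i$ from $B$ by replacing the $j$th mark with $E_{i,j}$ and each zero with $L$ zeros. Let $A$ be the $LK$-fold upsampling of a perfect $\mu$-PSK sequence of period $n$. Then the sequences $C_i=G_i\circ A$ are $\operatorname{lcm}(\mu,\nu)$-PSK and form an $(LN,M,LT)$ ZCZ family.

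*Proof.* Lemma 1 with $D=LK$ gives
$$C_i=\sum_{j=0}^{K-1}\sum_{m=0}^{L-1}E_{i,j}(m)\,e_{Ls_j+m}.$$
By (b), the $LK$ indices $Ls_j+m$ are distinct modulo $LK$. So exactly one term is nonzero at each position, which proves the alphabet claim.

By (a), consecutive blocks of $G_i$ are cyclically separated by at least $LT$ zeros. A delay $0\le\tau\le LT$ therefore moves no entry into a later block, and orthogonality gives
$$\theta_{C_iC_k}(\tau)=n\sum_{j=0}^{K-1}\psi_{E_{i,j}E_{k,j}}(\tau).$$
This vanishes unless $i=k$ and $\tau=0$. Negative lags follow from $\theta_{uv}(-\tau)=\theta_{vu}(\tau)^*$. ∎

## VI. Conclusion

The direct synthesis theorem of Liu, Chen, and Su rests on two properties of the marks. Their spacing gives the zero-correlation zone, and their distinctness modulo $K$ gives the polyphase alphabet. Both can be read from one formula, for every $n$ and $K$. The same two properties prove the extension to complementary sets, and the same expansion shows that no other choice of marks gives a polyphase family of width $n-1$ when $\gcd(n,K)>1$.
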